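\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,a4wide,stmaryrd,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt\vrule height .3pt width 5pt depth 0pt}}\nolimits}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
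\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\title[Explicit and stable essential boundary singularities]{Explicit and stable essential one sided boundary singularities for area minimizing currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\ge3$, $n\ge2$ and $Q\ge2$. We write down calibrated $m$-dimensional currents in $\RR^{m+n}$ whose boundary is a plane with multiplicity $Q$ and which have essential boundary singularities of density $Q/2$. When $m=3$, the singular set can be any closed discrete subset of the plane.

We then show that such singularities occur, and cannot be perturbed away, in Allard's original setting of a smooth closed boundary on a uniformly convex hypersurface. Every isotopy class contains an open set of boundaries $\Gamma$ for which every minimizer with boundary $Q\cur{\Gamma}$ has an essential singular set of positive $\HH^{m-3}$ measure. The range of $(m,n,Q)$ and the dimension $m-3$ are both optimal.

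These results strengthen an example of Fleschler. We also prove that his candidate $t\sqrt z$ for the linear problem is Dir-minimizing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns area-minimizing $m$-currents in $\RR^{m+n}$ which take a smooth boundary with multiplicity $Q$. For $Q=1$, Allard \cite{All69,All75} proved full boundary regularity when the boundary is a closed submanifold of a uniformly convex hypersurface, and he asked what happens for $Q\ge2$. Fleschler \cite{Fle25} recently found a new type of singularity in higher multiplicity. He showed that there is a $3$-dimensional area-minimizing current in a ball of $\RR^5$ which takes a real analytic surface with multiplicity $2$ and branches at a boundary point of density $1$.

The singularity in \cite{Fle25} is detected by a topological argument, which gives neither its position nor its rate of branching. Moreover, the current is a small piece of a minimizer whose full boundary has a corner, and so does not satisfy Allard's hypothesis. We remove both limitations, in every dimension, codimension and multiplicity in which this is possible. To state the results we fix the setting and the notion of singularity.

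\begin{assumption}\label{a:general}
$\Gamma$ is an oriented, properly embedded $C^2$ submanifold of dimension $m-1$, without boundary, of an open set $U\subset\RR^{m+n}$. The locally integral $m$-current $T$ is area minimizing in $U$, and $\partial T=Q\cur{\Gamma}$ in $U$.
\end{assumption}

When $\Gamma$ is a closed manifold, a \emph{minimizer for $Q\Gamma$} is a compactly supported integral current of least mass with boundary $Q\cur\Gamma$.

\begin{definition}\label{d:essential}
A \emph{sheet} is an embedded $m$-dimensional $C^1$ submanifold with boundary, whose boundary is an open subset of $\Gamma$ and whose interior is smooth and minimal. It is oriented compatibly with $\Gamma$. The current $T$ \emph{splits} at $p\in\Gamma$ if, near $p$,
\[
T=\sum_i Q_i\cur{\Sigma_i}
\]
for finitely many integers $Q_i$ and sheets $\Sigma_i$ with $p\in\partial\Sigma_i$. The sheets may intersect or be tangent. The point $p$ is an \emph{essential one-sided singularity} if $\Theta(T,p)=Q/2$ and $T$ does not split at $p$. We write $\Ess(T)$ for the set of these points.
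\end{definition}

This is the definition of \cite{Fle25}, except that our sheets need only be $C^1$ up to the boundary. Our essential singularities are therefore essential in the sense of that paper.

\begin{mainthm}[Explicit examples]\label{t:explicit}
Let $m\ge3$, $n\ge2$, $Q\ge2$. Let $V=\RR^{m-3}\times\CC$ be an $(m-1)$-plane in $\RR^{m+n}$ and let $\Lambda\subset\CC$ be closed and discrete. There is a current $T$, area minimizing in all of $\RR^{m+n}$, such that:
\begin{enumerate}[(i)]
\item $\partial T=Q\cur V$ and $\Theta(T,p)=Q/2$ for every $p\in V$;
\item away from $V$, $T$ is an embedded real analytic submanifold with multiplicity one;
\item $\Ess(T)=\RR^{m-3}\times\Lambda$, and the tangent cone at these points is a half-plane with multiplicity $Q$;
\item near any other point of $V$, $T$ consists of $Q$ real analytic sheets with distinct tangent half-planes.
\end{enumerate}
For $\Lambda=\{0\}$ one can take the current in $\RR^{m-3}\times\CC\times\CC\times\RR=\RR^{m+2}$ parametrized by
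\begin{equation}\label{e:example}
(s,r,w)\longmapsto\Big(s,\ w^Q,\ \frac{2rw}{1+|w|^2},\ r\,\frac{1-|w|^2}{1+|w|^2}\Big),\qquad s\in\RR^{m-3},\ r\ge0,\ w\in\CC .
\end{equation}
\end{mainthm}

\begin{mainthm}[Stable examples under a convex barrier]\label{t:convex}
Let $m\ge3$, $n\ge2$, $Q\ge2$. Let $\Omega\subset\RR^{m+n}$ be a bounded, smooth, uniformly convex open set, and let $\Gamma_0\subset\partial\Omega$ be a nonempty smooth closed oriented $(m-1)$-submanifold. Then $\Gamma_0$ is isotopic in $\partial\Omega$ to a smooth $\Gamma_1$ with the following property. For every $C^2$ submanifold $\Gamma\subset\partial\Omega$ sufficiently close to $\Gamma_1$ in $C^2$, and every minimizer $T$ for $Q\Gamma$,
\[
\HH^{m-3}(\Ess(T))>0 .
\]
\end{mainthm}

For instance, there is a real analytic unknotted $2$-sphere $\Gamma\subset\Sph^4$ such that every minimizer for $2\Gamma$ has an essential boundary singularity, and the same holds for all nearby spheres.

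\subsection{Historical overview}
Most singular minimizers in higher codimension are verified by a calibration \cite{HL82}, the basic case being that of complex varieties \cite[5.4.19]{Fed69}. The construction in \cite{Fle25} avoids calibrations. It prescribes a disk with multiplicity $2$, joined along a corner to a M\"obius strip, and develops a regularity theory at the corner to show that the two conormals of the minimizer are exchanged around the rim of the disk. We borrow from that paper the idea of detecting a singularity through this monodromy. We do not use its corner theory.

If a minimizer for $Q\Gamma$ is $Q$ times a minimizer for $\Gamma$, then under a convex barrier it is regular at the boundary by Allard's theorem. Theorem \ref{t:convex} therefore needs boundaries for which a multiple is cheaper to fill than expected. This phenomenon was discovered by Young \cite{You63} for curves in $\RR^4$ and developed by Morgan \cite{Mor84} and White \cite{Whi84}. Our use of a finely oscillating boundary is inspired by those examples. Modifying a calibration near a submanifold is also an established technique; see Zhang \cite{Zha17}. Liu \cite{Liu22,Liu26} has constructed \emph{interior} singularities of homologically minimizing cycles which persist under perturbations of the ambient metric.

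\subsection{Brief description of the example}
Take $m=3$, write $\RR^5=\CC\times\RR^3$ with coordinates $z=x_1+ix_2$ and $y$, and put $r=|y|$. Each level set of $r$ is a K\"ahler surface $\CC\times\Sph^2$, and its complex structure does not depend on $r$. The wedge product of $dr$ with the K\"ahler form of the level set is
\[
\varphi=dr\wedge dx_1\wedge dx_2+dy_1\wedge dy_2\wedge dy_3 ,
\]
which is closed. Thus, for a complex curve $Z\subset\CC\times\Sph^2$, the union of the rays $\{z\}\times\RR^+\nu$ with $(z,\nu)\in Z$ is calibrated. Its boundary is the plane $\CC\times\{0\}$, counted with the degree of the projection $Z\to\CC$. The branch points of this projection give the essential singularities.

For $Z=\{w^Q=f(z)\}$ this ruled submanifold is a fiber of a harmonic morphism, so the vanishing of its mean curvature also follows from a theorem of Baird and Eells \cite{BE81}. What matters here is that it minimizes area up to its boundary.

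\subsection{Sketch of the proof}
We outline how Theorem \ref{t:convex} is obtained from the current $T_*$ given by \eqref{e:example}.

\smallskip
\noindent\textbf{Making the boundary divisible by $Q$.}
We intersect $T_*$ with a large dilate of $\Omega$ which almost touches $V$ at the origin. Near the origin, the new boundary is almost a disk with multiplicity $Q$. Elsewhere it has multiplicity one. To correct this we add a current lying in the convex hypersurface, whose multiplicity oscillates between $Q-1$ and $-1$. When the two values occur in the right proportion, the sum is almost calibrated.

\smallskip
\noindent\textbf{Locating the minimizers.}
We use a calibration of $T_*$ whose comass is less than one away from $\spt T_*$. It forces every minimizer for the corrected boundary to be close to $T_*$ along a circle surrounding the singular set.

\smallskip
\noindent\textbf{Persistence of the monodromy.}
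Along that circle $T_*$ has $Q$ distinct conormals, which are permuted cyclically. A maximum principle shows that this picture survives under weak convergence. A covering space argument then produces an essential singularity inside the circle.

\subsection{Higher multiplicity Allard boundary regularity}
We collect the known positive results. Only part (a) is used in the proof of Theorem \ref{t:convex}.

\begin{theorem}\label{t:known}
Let $\Omega$ be as in Theorem \ref{t:convex}, let $\Gamma\subset\partial\Omega$ be a closed oriented $C^2$ submanifold of dimension $m-1$, and let $T$ be a minimizer for $Q\Gamma$.
\begin{enumerate}[(a)]
\item At every $p\in\Gamma$ we have $\Theta(T,p)=Q/2$, and each tangent cone is a sum of $Q$ half-planes bounded by $T_p\Gamma$ \textup{(\cite[Section 4]{Fle24}, based on \cite[Lemma 5.1]{All75})}.
\item If $\Gamma$ is smooth, then $T$ splits at every point of $\Gamma$ when $Q=1$ \cite{All75}, when $n=1$ \cite{HS79,Whi83}, and when $m=2$ \cite{DNS21}.
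\item If $\Gamma$ is smooth and $m\ge3$, then $\Ess(T)$ is countably $\HH^{m-3}$-rectifiable \cite{FR24}.
\end{enumerate}
\end{theorem}

By (c), the essential singular set in Theorem \ref{t:convex} has dimension exactly $m-3$ when $\Gamma$ is smooth. By (b), the range of parameters is optimal.

\begin{corollary}
Let $m\ge2$ and $n,Q\ge1$, and let $\Omega$ be as above. The following are equivalent.
\begin{enumerate}[(i)]
\item For every smooth closed oriented $\Gamma\subset\partial\Omega$, no minimizer for $Q\Gamma$ has an essential boundary singularity.
\item For a $C^2$-dense set of such $\Gamma$, some minimizer for $Q\Gamma$ has no essential boundary singularity.
\item $Q=1$, or $n=1$, or $m=2$.
\end{enumerate}
\end{corollary}

Fleschler and Resende \cite{FR24} ask whether the one-sided singular set is always discrete when $m=3$. Theorem \ref{t:explicit} shows that every closed discrete set occurs. We do not decide whether other sets can occur.

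\subsection{The linear problem}
In \cite{Fle25} the two-valued function $t\sqrt z$ is proposed as a model singularity, and its minimality is left open. It is minimizing, for a general reason.

\begin{mainthm}\label{t:linear}
Let $U\subset\RR^{m-1}$ be a bounded Lipschitz domain and let $g=\sum_i\cur{g_i}\in W^{1,2}(U,\mathcal A_Q(\RR^n))$ be Dir-minimizing. Then $u(x,t)=\sum_i\cur{t\,g_i(x)}$ is Dir-minimizing in $U\times(0,h)$ for every $h>0$. In particular, $\sum_{w^2=z}\cur{tw}$ is Dir-minimizing in every bounded Lipschitz subdomain of $\CC\times\RR^+$.
\end{mainthm}

\subsection{Basic definitions}
We follow \cite{Fed69,Sim83} for currents and \cite{DS11} for $Q$-valued functions. Balls of $\RR^{m+n}$ are denoted by $\bB_\rho(p)$, the volume of the unit $m$-ball by $\omega_m$, and the image of $T$ under $q\mapsto(q-p)/\rho$ by $T_{p,\rho}$. An \emph{$m$-disk} is a smoothly embedded, oriented, closed $m$-dimensional ball. The \emph{conormal} of a sheet is its inward unit conormal along $\Gamma$. We say that $\Gamma_k\to\Gamma$ in $C^2$ in an open set if, locally, these are single graphs with matching orientations which converge in $C^2$. In that case $\bp_k$ denotes the nearest point projection onto $\Gamma_k$.

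We use the convex hull property of minimizers and three further classical facts about currents as in Assumption \ref{a:general}.

\begin{enumerate}
\item[(F1)] \emph{Boundary monotonicity} \cite[Section 3]{All75}. If $p\in\Gamma$ and $\Gamma\cap\bB_2(p)$ is a graph with small $C^2$ norm $\mathbf A$, then $e^{C\mathbf A\rho}\rho^{-m}\|T\|(\bB_\rho(p))$ is nondecreasing for $\rho\le1$. If $\Gamma$ is a plane and $\rho^{-m}\|T\|(\bB_\rho(p))$ is constant on $(0,\infty)$, then $\spt T$ is a cone with vertex $p$. This needs only stationarity away from $\Gamma$.

\item[(F2)] \emph{Compactness} \cite[Sections 27 and 34]{Sim83}. Suppose that $\Gamma_k\to\Gamma$ in $C^2$ and that the $T_k$ have locally bounded masses. Then a subsequence converges to a locally integral current $T$, with $\partial T=Q\cur\Gamma$, which is locally area minimizing away from $\Gamma$. Moreover $\|T_k\|\to\|T\|$, and the supports converge locally in the Hausdorff distance. The last two statements hold across $\Gamma$ because, by (F1), the mass of $T_k$ within distance $\delta$ of $\Gamma_k$ is locally $O(\delta)$.

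\item[(F3)] \emph{Allard's boundary regularity theorem} \cite[Section 4]{All75}. There is $\varepsilon(m,n)>0$ such that the following holds. If $Q=1$, $0\in\Gamma$, $\Gamma\cap\bB_1$ is a graph with $C^2$ norm at most $\varepsilon$, and $\|T\|(\bB_1)\le(\frac12+\varepsilon)\omega_m$, then near $0$ the current $T$ is a single sheet with multiplicity one.
\end{enumerate}

\part{The study of simple boundary points}

\section{Stability of simple points}

In this section we show that a boundary point with $Q$ transversal sheets keeps this structure under weak convergence.

\begin{definition}
A point $p\in\Gamma$ is \emph{simple} if $T=\sum_{i=1}^Q\cur{\Sigma_i}$ near $p$, for sheets $\Sigma_i$ whose conormals at $p$ are pairwise distinct.
\end{definition}

Simple points form an open subset of $\Gamma$, over which the conormals form a $Q$-fold covering.

\begin{proposition}\label{p:simple}
Let $T_k\to T$ and $\Gamma_k\to\Gamma$ as in \textup{(F2)}. Let $p$ be a simple point of $T$ with conormals $\nu_1,\dots,\nu_Q$, and let $p_k\in\Gamma_k$ converge to $p$. Then $p_k$ is a simple point of $T_k$ for large $k$, and its conormals, suitably ordered, converge to $\nu_1,\dots,\nu_Q$.
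\end{proposition}

Statements of this kind, also for sheets with multiplicity, are obtained in \cite{Fle24} through excess decay. For sheets of multiplicity one we can give a short direct proof. We work in the following normalized situation.

\begin{assumption}[Blowup sequence]\label{a:blowup}
$V$ is an $(m-1)$-plane and points are written $(x,y)\in V\times V^\perp$. The unit vectors $\nu_1,\dots,\nu_Q\in V^\perp$ are distinct, $H_i=V+[0,\infty)\nu_i$, and $\mathbf C=\sum_i\cur{H_i}$. The pairs $T_k,\Gamma_k$ satisfy Assumption \ref{a:general} in open sets exhausting $\RR^{m+n}$ and converge to $\mathbf C,V$ as in (F2). Finally, $0\in\Gamma_k$ and $T_0\Gamma_k=V$.
\end{assumption}

\begin{lemma}\label{l:cone}
Under Assumption \ref{a:blowup}, let $p_k\in\Gamma_k$ tend to $0$ and let $\rho_k\to0$. Then a subsequence of $(T_k)_{p_k,\rho_k}$ converges as in \textup{(F2)} to a current $T'$ whose support is a cone with vertex $0$.
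\end{lemma}

\begin{proof}
By (F1), for every $R>0$,
\[
\limsup_k\,(R\rho_k)^{-m}\|T_k\|(\bB_{R\rho_k}(p_k))\le\|\mathbf C\|(\bB_1)=\tfrac Q2\omega_m .
\]
Hence a limit $T'$ exists, $\partial T'=Q\cur V$, and $\|T'\|(\bB_R)\le\frac Q2\omega_mR^m$. For the opposite inequality we use, as in \cite[Section 3]{Fle24}, the map $(x,y)\mapsto(x,|y|)\in V\times\RR$. It is proper, $1$-Lipschitz and norm preserving. By the constancy theorem it sends $T'$ to a half-space with multiplicity $Q$. So $\|T'\|(\bB_R)=\frac Q2\omega_mR^m$ for all $R$, and (F1) applies.
\end{proof}

\begin{lemma}[Barrier]\label{l:barrier}
Under Assumption \ref{a:blowup}, let $\varepsilon>0$. For large $k$, every $q=(x,y)\in\spt T_k$ with $|x|\le1$ and $|y|\le1$ satisfies
\[
\dist(q,\spt\mathbf C)\le\varepsilon\,(|x|^2+2m|y|).
\]
\end{lemma}

\begin{proof}
Put $d(y)=\dist((0,y),\spt\mathbf C)$ and $t(y)=\max\{0,y\cdot\nu_1,\dots,y\cdot\nu_Q\}$. These functions are Lipschitz and $1$-homogeneous, and $d^2+t^2=|y|^2$. Fix $\eta>0$ so small that on each component of $\{d<\eta|y|\}$ there is an index $i$ with $t=y\cdot\nu_i$ and $d=|y-t\nu_i|$. We may assume that $\varepsilon$ is small in terms of $m$ and $\eta$. It suffices to show that
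\[
G(x,y):=d(y)-\varepsilon\big(|x|^2+m\,t(y)(2-t(y))\big)
\]
is nonpositive on $\spt T_k\cap\{|x|\le1,|y|\le1\}$ for large $k$.

Suppose that, along a subsequence, $G$ has a positive maximum on this set at $q_k=(x_k,y_k)$. Since the supports converge, $d(y_k)\to0$. Since $G(q_k)>0$,
\begin{equation}\label{e:touch}
\varepsilon\big(|x_k|^2+m\,t(y_k)\big)<d(y_k)\le|y_k|=:\rho_k .
\end{equation}
It follows that $q_k\to0$. Write $\Gamma_k$ as a graph $y=g_k(x)$. Then $|g_k(x)|\le o(1)|x|^2$, so \eqref{e:touch} gives $|g_k(x_k)|=o(\rho_k)$. In particular $q_k\notin\Gamma_k$. After passing to a subsequence, one of the following cases holds for all $k$.

\smallskip
\noindent\textbf{Case 1: $d(y_k)\ge\eta\rho_k$.}
Apply Lemma \ref{l:cone} with $p_k=(x_k,g_k(x_k))$. We may assume $y_k/\rho_k\to\hat y$. Then $(0,\hat y)\in\spt T'$, and hence $(0,2\hat y)\in\spt T'$. So there are points $q_k'=(x_k,2y_k)+o(\rho_k)$ in $\spt T_k$. By the homogeneity of $d$ and $t$,
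\[
G(q_k')-G(q_k)\ge d(y_k)-2m\varepsilon\,t(y_k)-o(\rho_k)\ge(\eta-2m\varepsilon-o(1))\rho_k>0 .
\]
This contradicts the choice of $q_k$.

\smallskip
\noindent\textbf{Case 2: $d(y_k)<\eta\rho_k$.}
Since $d(y_k)>0$, the function $G$ is smooth near $q_k$. Let $i$ be the corresponding index. Let $P_V$ and $P'$ be the orthogonal projections onto $V$ and $(V+\RR\nu_i)^\perp$, and set $e=P'q_k/|P'q_k|$. At $q_k$ we have $|\nabla G-e|\le(2+2m)\varepsilon$ and
\[
D^2G=d^{-1}(P'-e\otimes e)-2\varepsilon P_V+2m\varepsilon\,\nu_i\otimes\nu_i .
\]
Since $d\le1$, this gives
\[
e^{-G}D^2(e^G)=D^2G+\nabla G\otimes\nabla G\ \ge\ \tfrac12P'-2\varepsilon P_V+2m\varepsilon\,\nu_i\otimes\nu_i-C(m)\varepsilon^2\,\mathrm{Id}.
\]
As $\dim V=m-1$, the $m$ smallest eigenvalues of the right side add up to $2\varepsilon-mC(m)\varepsilon^2>0$. Thus the Hessian of $e^G$ at $q_k$ has positive trace on every $m$-plane.

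This is impossible at an interior local maximum on the support of a stationary varifold. Indeed, for small $\delta>0$ the function $\tilde G=e^G-\delta|\cdot-q_k|^2$ still has positive traces near $q_k$, and its maximum on $\spt T_k$ at $q_k$ is strict. Let $\chi\ge0$ be smooth and nondecreasing, positive at $\tilde G(q_k)$, and zero below a slightly smaller value. The field $\chi(\tilde G)\nabla\tilde G$, localized near $q_k$, then has positive first variation.
\end{proof}

\begin{lemma}\label{l:separation}
Under Assumption \ref{a:blowup}, $0$ is a simple point of $T_k$ for large $k$, and its conormals converge to $\nu_1,\dots,\nu_Q$.
\end{lemma}

\begin{proof}
For $q\in\bB_{1/2}\setminus\Gamma_k$ let $\mathbf n_k(q)=(q-\bp_k(q))/|q-\bp_k(q)|$. We claim that
\begin{equation}\label{e:wedge}
\sup\Big\{\min_i|\mathbf n_k(q)-\nu_i|:\ q\in\bB_{1/2}\cap\spt T_k\setminus\Gamma_k\Big\}\longrightarrow0 .
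\end{equation}
Take any sequence of such points $q_k$. Translate $\bp_k(q_k)$ to the origin, and move the tangent plane of $\Gamma_k$ there to $V$ by rotations converging to the identity. Since $\mathbf C$ is invariant under translations along $V$, the new sequence again satisfies Assumption \ref{a:blowup}. The point $q_k$ now has $x=0$, so Lemma \ref{l:barrier} gives \eqref{e:wedge}.

Fix $0<\delta<\frac12\min_{i\ne j}|\nu_i-\nu_j|$, and let $T_k^i$ be the restriction of $T_k$ to the set of $q\in\bB_{1/2}\setminus\Gamma_k$ with $|\mathbf n_k(q)-\nu_i|<\delta$. By \eqref{e:wedge}, for large $k$ we have $T_k=\sum_iT_k^i$ and $\|T_k\|=\sum_i\|T_k^i\|$ in $\bB_{1/2}$. So each $T_k^i$ is area minimizing there. Its boundary is supported in $\Gamma_k$, and by the constancy theorem \cite[4.1.31]{Fed69} it equals $c_k^i\cur{\Gamma_k}$ for an integer $c_k^i$.

By (F2), $T_k^i\to\cur{H_i}$ with convergence of masses. Hence $c_k^i=1$ for large $k$, and (F3), applied in $\bB_{1/4}$, shows that $T_k^i$ is a sheet near $0$. Its conormal at $0$ is a limit of values of $\mathbf n_k$ on $\spt T^i_k$, so it converges to $\nu_i$ by \eqref{e:wedge}.
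\end{proof}

\begin{proof}[Proof of Proposition \ref{p:simple}]
The tangent cone of $T$ at $p$ is $\mathbf C=\sum_i\cur{H_i}$, with $V=T_p\Gamma$. If $\rho_k\to0$ slowly enough, then $(T_k)_{p_k,\rho_k}\to\mathbf C$ with locally bounded masses. After rotations converging to the identity, Assumption \ref{a:blowup} holds and Lemma \ref{l:separation} applies.
\end{proof}

\section{Monodromy and essential singularities}

In this section we give a criterion for essential singularities which is stable under convergence. Continuous branches of the conormal are not unique at points where two conormals agree. We therefore follow the germs of the sheets, for which analytic continuation is available.

\begin{lemma}\label{l:covering}
Let $T,\Gamma$ be as in Assumption \ref{a:general}, and let $\Gamma'\subset\Gamma$ be the open set where $T$ splits. The germs, at points of $\Gamma'$, of sheets contained in $\spt T$ form a covering space of $\Gamma'$.
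\end{lemma}

\begin{proof}
We first note that two sheets with $p$ on their boundary either coincide near $p$, or meet near $p$ in an $\HH^m$-null set. If their conormals at $p$ differ, they meet near $p$ only along $\Gamma$. If the conormals agree, both sheets are graphs over the same connected domain of their common tangent plane, lying on one side of the projection of $\Gamma$. The two graphing functions are real analytic in the interior, so they agree identically or on a null set.

Now let $T=\sum_iQ_i\cur{\Sigma_i}$ near $p\in\Gamma'$. Merge the sheets with the same germ at $p$, and discard those with coefficient zero. In a small neighborhood of $p$ the remaining sheets meet pairwise in null sets. Hence their union is $\spt T$ there, and their germs at each nearby $q\in\Gamma$ are distinct. A sheet at $q$ contained in $\spt T$ meets one of the $\Sigma_i$ in positive measure in every neighborhood of $q$, so it has the same germ as that $\Sigma_i$. The $\Sigma_i$ therefore trivialize the space of germs near $p$.
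\end{proof}

\begin{definition}\label{d:tube}
Let $Q\ge2$. Let $I\subset\RR^{m-3}$ be a closed ball (a point if $m=3$) and $\Delta\subset\CC$ a closed disk. A $C^1$ embedding $\Psi:I\times\Delta\to\Gamma$ is a \emph{branching tube} for $T$ if
\begin{itemize}
\item every point of $\Psi(I\times\partial\Delta)$ is simple;
\item for each $s\in I$, the $Q$-fold covering of the circle $\Psi(\{s\}\times\partial\Delta)$ given by the conormals is connected.
\end{itemize}
\end{definition}

\begin{proposition}\label{p:tube}
If $\Psi$ is a branching tube for $T$, then each disk $\Psi(\{s\}\times\Delta)$ contains a point at which $T$ does not split. Consequently such points form a set of positive $\HH^{m-3}$ measure.
\end{proposition}

\begin{proof}
If a disk were contained in $\Gamma'$, the covering of Lemma \ref{l:covering} would be trivial over it. Over its boundary circle, this covering is isomorphic to the covering by conormals, which is connected and has degree $Q\ge2$. This is a contradiction. Hence the $I$-component of $\Psi^{-1}$, which is Lipschitz, maps $\Psi(I\times\Delta)\setminus\Gamma'$ onto $I$.
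\end{proof}

Definition \ref{d:tube} involves $T$ only near $\Psi(I\times\partial\Delta)$. Accordingly, the currents need only converge there.

\begin{proposition}\label{p:tubestable}
Let $\Psi$ be a branching tube for $T$. Suppose that $\Gamma_k\to\Gamma$ in $C^2$ near $\Psi(I\times\Delta)$, and that $T_k\to T$ as in \textup{(F2)} near $\Psi(I\times\partial\Delta)$. Then $\bp_k\circ\Psi$ is a branching tube for $T_k$ for large $k$.
\end{proposition}

\begin{proof}
The maps $\bp_k\circ\Psi$ converge to $\Psi$ in $C^1$, so they are embeddings for large $k$. By Proposition \ref{p:simple} and the compactness of $I\times\partial\Delta$, all points of $\bp_k\circ\Psi(I\times\partial\Delta)$ are simple for large $k$, and their $Q$-tuples of conormals converge uniformly to those of $T$. The conormals of $T$ are uniformly separated. Matching each conormal of $T_k$ with the nearest one of $T$ therefore gives an isomorphism of coverings.
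\end{proof}

\part{Construction of the examples}

\section{The calibrated examples}

In this section we prove Theorem \ref{t:explicit}. From now on we write
\[
\RR^{m+2}=\RR^{m-3}\times\CC\times\RR^3\ni(s,z,y),\qquad V=\{y=0\},\qquad r=|y|,
\]
and $ds=ds_1\wedge\dots\wedge ds_{m-3}$. When $m=3$, the variable $s$ is absent.

\subsection{The calibration}
Identify the Riemann sphere with $\Sph^2\subset\CC\times\RR=\RR^3$ by
\[
\nu(w)=\frac{(2w,\,1-|w|^2)}{1+|w|^2}.
\]
The hemisphere $\{y_3>0\}$ corresponds to $\{|w|<1\}$. On the complex surface $\CC\times\Sph^2$ consider the area forms of the two factors and a family of K\"ahler forms:
\[
\alpha=\frac i2\,dz\wedge d\bar z,\qquad \beta=\frac{2i\,dw\wedge d\bar w}{(1+|w|^2)^2},\qquad \kappa_r=\alpha+r^2\beta .
\]
The map
\[
\Phi:\RR^{m-3}\times[0,\infty)\times\CC\times\Sph^2\to\RR^{m+2},\qquad\Phi(s,r,z,w)=(s,z,r\nu(w)),
\]
is smooth and proper. It restricts to a diffeomorphism from $\{r>0\}$ onto $\RR^{m+2}\setminus V$, which we use as a system of coordinates. In these coordinates, the Euclidean metric is the orthogonal sum of $\sum ds_j^2$, of $dr^2$, and of the K\"ahler metric of $\kappa_r$. Inequalities between real $(1,1)$-forms are understood as inequalities between the associated Hermitian forms.

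\begin{lemma}\label{l:comass}
If a real $(1,1)$-form $\gamma$ on $\CC\times\Sph^2$ satisfies $-c\kappa_r\le\gamma\le c\kappa_r$ at a point, then $ds\wedge dr\wedge\gamma$ has comass at most $c$ there.
\end{lemma}

\begin{proof}
In a suitable unitary frame, $\gamma=\lambda_1e^1\wedge e^2+\lambda_2e^3\wedge e^4$ with $|\lambda_j|\le c$. This is a convex combination of the four forms $c(\pm e^1\wedge e^2\pm e^3\wedge e^4)$, each of which has comass $c$ by Wirtinger's inequality. Finally, contracting a unit simple $m$-vector with $ds\wedge dr$ gives a simple $2$-vector of norm at most one.
\end{proof}

We also record that
\begin{equation}\label{e:closed}
h(r)\,ds\wedge dr\wedge\gamma\ \text{ is closed, for every smooth $h$ and every closed form $\gamma$ on }\CC\times\Sph^2 .
\end{equation}
Therefore
\[
\varphi:=ds\wedge dr\wedge\kappa_r
\]
is a calibration on $\RR^{m+2}\setminus V$.

\subsection{Proof of Theorem \ref{t:explicit}}
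A current which minimizes area in a linear subspace also does so in the whole space, since competitors can be projected. So we may assume $n=2$.

By the Weierstrass theorem there is an entire function $f$ whose zeros are exactly the points of $\Lambda$, all of them simple. Then $Z=\{w^Q=f(z)\}$ is a smooth complex curve, closed in $\CC\times\Sph^2$, whose projection to $\CC$ is proper and has degree $Q$. Define
\[
T:=\Phi_\#\big(\cur{\RR^{m-3}}\times\cur{(0,\infty)}\times\cur Z\big).
\]
For $f(z)=z$ this is \eqref{e:example}. Property (ii) is immediate. The boundary of $T$ is the image of the face $\{r=0\}$, on which $\Phi$ is the projection to $V$. Thus $\partial T=Q\cur V$ for the appropriate orientation of $V$, which we fix from now on.

\smallskip
\noindent\textbf{Minimality.}
The tangent planes of $T$ are spanned by the $\partial_{s_j}$, by $\partial_r$, and by a complex line. Hence $\varphi(\vec T)=1$.

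Let $S$ be a compactly supported integral $m$-cycle. If $h$ is smooth and vanishes near $0$, then $h(r)\varphi$ is smooth on $\RR^{m+2}$ and closed by \eqref{e:closed}. So $S(h(r)\varphi)=0$. Since $\HH^m(V)=0$, rectifiable $m$-currents have no mass on $V$. Letting $h\uparrow1$ on $(0,\infty)$ gives $\int\varphi(\vec S)\,d\|S\|=0$. For a ball $\bB\supset\spt S$ we conclude that
\[
\|T\|(\bB)=(T\res\bB)(\varphi)=((T+S)\res\bB)(\varphi)\le\|T+S\|(\bB).
\]

\smallskip
\noindent\textbf{Density.}
Let $p=(s_0,z_0,0)$. The mass $\|T\|(\bB_\rho(p))$ is the integral of $ds\wedge dr\wedge(\alpha+r^2\beta)$ over the part of $\RR^{m-3}\times(0,\infty)\times Z$ where $|s-s_0|^2+|z-z_0|^2+r^2<\rho^2$. The term with $\alpha$ contributes exactly $\frac Q2\omega_m\rho^m$. The term with $\beta$ contributes at most
\[
C\rho^m\int_{Z\cap\{|z-z_0|<\rho\}}\beta=o(\rho^m).
\]
This proves (i).

\smallskip
\noindent\textbf{The singular set.}
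If $f(z_0)\ne0$, the $Q$ local branches $w_j$ of $f^{1/Q}$ give real analytic sheets $(s,r,z)\mapsto(s,z,r\nu(w_j(z)))$ with distinct conormals $\nu(w_j(z))$. This proves (iv).

If $f(z_0)=0$, these branches are permuted cyclically along a small circle around $z_0$. By Proposition \ref{p:tube}, the enclosed disk in $\{s=s_0\}$ contains a point at which $T$ does not split. By (iv), that point is $p$. Moreover $|w|\le C\rho^{1/Q}$ on $\bB_\rho(p)\cap\spt T\setminus V$. So each tangent cone at $p$ is supported in $H=V+[0,\infty)\nu(0)$, and by the constancy theorem it equals $Q\cur H$. This proves (iii). \qed

\begin{remark}
For $f(z)=z$, the conormals at $(s,z,0)$ are the vectors $\nu(w)$ with $w^Q=z$. Hence, for $m\ge3$, the H\"older exponent of the multivalued normal map of \cite{Fle24} cannot in general exceed $1/Q$.
\end{remark}

\section{Two modifications of the calibration}

In this section we prepare the differential forms used for Theorem \ref{t:convex}. Let $T_*$ be the current \eqref{e:example}, and set
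\begin{gather*}
M=\spt T_*\setminus V,\qquad P=\{y_3>0\},\qquad\varphi_0=ds\wedge dr\wedge\alpha,\\
W=\{|s|<1,\ |z|<\tfrac12,\ |y|<1\},\qquad A=W\cap\{|z|>\tfrac18\}.
\end{gather*}

The form $\varphi$ calibrates many currents. Our first modification singles out $T_*$.

\begin{lemma}[Strict calibration]\label{l:strict}
There is a smooth closed $m$-form $\varphi_*$ on $\overline P\setminus V$ such that:
\begin{enumerate}[(i)]
\item $\varphi_*$ has comass at most $1$, and $\varphi_*(\vec T_*)=1$ on $M\cap P$;
\item the comass of $\varphi_*$ is less than $1$ at each point of $\overline P\setminus\spt T_*$;
\item for some $c>0$, every unit simple $m$-vector $\xi$ at a point of $A\cap P$ satisfies
\[
c\le1-\varphi_*(\xi)+\tfrac12\varphi_0(\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=w^Q-z$ and $Z=\{F=0\}$. On $\CC\times\{|w|\le1\}$ consider
\[
\theta=i\partial\bar\partial\log\big(1+|F|^2+|wF|^2\big),
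\]
the pullback of the Fubini--Study form by the map $(F,wF)$. It is closed and nonnegative, and it vanishes on the tangent planes of $Z$. Since $dF\wedge d(wF)=-F\,dz\wedge dw$, it is positive definite off $Z$. At points of $Z$ it equals $(1+|w|^2)\,i\,dF\wedge d\bar F$. Moreover
\[
\theta\le\frac{i\,dF\wedge d\bar F+i\,d(wF)\wedge d\overline{(wF)}}{1+|F|^2},
\]
and $dF$ is bounded for $|w|\le1$. So there is $b\in(0,\frac12]$ with $b\theta\le\alpha+\beta$. Define
\[
\theta_r=\frac{b\,r^2}{1+r^2}\,\theta,\qquad\varphi_*=ds\wedge dr\wedge(\kappa_r-\theta_r).
\]
This form is closed by \eqref{e:closed}. We have $0\le\theta_r\le\kappa_r$, and $\theta_r>0$ off $Z$. Thus (i) and (ii) follow from Lemma \ref{l:comass}.

For (iii), note that $dF$ and $dz$ are independent at points of $Z$ with $z\neq0$, because $w\ne0$ there. Hence $\theta+\alpha$ is positive definite on the compact set $\{\frac18\le|z|\le\frac12,\ |w|\le1\}$. On this set, for $r\le1$,
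\[
\theta_r+\tfrac12\alpha\ \ge\ \tfrac b2r^2(\theta+\alpha)+\tfrac14\alpha\ \ge\ c\,\kappa_r
\]
for some $c\in(0,\frac12]$. Therefore $-\frac12\kappa_r\le\kappa_r-\theta_r-\frac12\alpha\le(1-c)\kappa_r$. By Lemma \ref{l:comass}, the form $\varphi_*-\frac12\varphi_0$ has comass at most $1-c$ on $A\cap P$.
\end{proof}

The second modification makes an arbitrary disk almost calibrated, provided that its orientation is allowed to oscillate.

\begin{lemma}[Oscillating calibration]\label{l:oscillation}
Let $\phi$ be a smooth closed $m$-form of comass at most $1$ on an open set $U\subset\RR^{m+2}$. Let $S\subset U$ be an $m$-disk with unit tangent $m$-vector $\tau$, and let $\eta>0$. There is a smooth closed $m$-form $\psi$ on $U$, equal to $\phi$ outside a compact subset of $U$, with comass at most $1+\eta$ and
\[
\int_S\big|\,1-|\psi(\tau)|\,\big|\,d\HH^m\le\eta .
\]
\end{lemma}

\begin{proof}
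Fix a small $\varepsilon>0$ and let $S^\circ=S\setminus\partial S$. Using an orthonormal normal frame, identify a tubular neighborhood of $S^\circ$ with $S^\circ\times B_\delta$, where $B_\delta\subset\RR^2$, and write its points as $(x,v)$. The Euclidean metric and the product metric agree up to a factor $1+O(\delta)$. Choose $\chi_0,\chi_1\in C_c^\infty(S^\circ;[0,1])$ with $\HH^m(S\setminus\{\chi_0=1\})\le\varepsilon$ and with $\chi_1=1$ near $\spt\chi_0$.

\smallskip
\noindent\textbf{Removing the normal components.}
Take a logarithmic cutoff $\lambda:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$, with $|t\lambda'(t)|\le\varepsilon$. Define
\[
\Pi(x,v)=\big(x,\ (1-\chi_1(x)\lambda(|v|/\delta))\,v\big),
\]
and extend $\Pi$ by the identity. In the product metric, $D\Pi$ has operator norm at most $1+\varepsilon+\delta\sup|\nabla\chi_1|$. So for small $\delta$ the closed form $\psi_1=\Pi^*\phi$ has comass at most $(1+2\varepsilon)^m$. There is $\delta'>0$ such that, for $x$ near $\spt\chi_0$ and $|v|<\delta'$,
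\[
\psi_1=a(x)\vol_S,\qquad a:=\phi(\tau)\in[-1,1].
\]
Here $\vol_S$ is pulled back by $(x,v)\mapsto x$. Its comass is at most $1+\varepsilon$ for small $\delta$.

\smallskip
\noindent\textbf{Adding the oscillation.}
Let $\varrho\ge0$ be a smooth $1$-periodic function with mean $1$, supported in $[-\varepsilon,\varepsilon]+\mathbb Z$. For $a\in[-1,1]$ put
\[
\sigma(t,a)=-1+2\int_0^{(1+a)/2}\varrho(t-t')\,dt',\qquad h(t,a)=\int_0^t(\sigma(t',a)-a)\,dt' .
\]
Then $|\sigma|\le1$, with equality outside a set of measure $4\varepsilon$ in each period. The mean of $\sigma(\cdot,a)$ is $a$, so $h$ is smooth and $1$-periodic in $t$.

Choose oriented coordinates $x_1,\dots,x_m$ on $S$ and write $\vol_S=J\,dx_1\wedge\dots\wedge dx_m$. For large $L$ set
\[
\vartheta_L=L^{-1}\chi_0(x)J(x)\,h(Lx_1,a(x))\,dx_2\wedge\dots\wedge dx_m .
\]
Then $\vartheta_L=O(1/L)$ and $d\vartheta_L=\chi_0\,(\sigma(Lx_1,a)-a)\vol_S+O(1/L)$, uniformly as $L\to\infty$. Take $\zeta\in C_c^\infty(B_{\delta'};[0,1])$ with $\zeta(0)=1$, and define $\psi=\psi_1+d(\zeta(v)\vartheta_L)$. Outside $\spt\chi_0\times B_{\delta'}$ we have $\psi=\psi_1$. On that set,
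\[
\psi=\big[(1-\zeta\chi_0)\,a+\zeta\chi_0\,\sigma(Lx_1,a)\big]\vol_S+O(1/L).
\]
The bracket lies in $[-1,1]$, so $\psi$ has comass at most $(1+2\varepsilon)^m$ for large $L$. On $S\cap\{\chi_0=1\}$ we have $\psi(\tau)=\sigma(Lx_1,a)+O(1/L)$. By periodic averaging,
\[
\lim_{L\to\infty}\int_S\big(1-|\sigma(Lx_1,a(x))|\big)\,d\HH^m=\int_S\int_0^1\big(1-|\sigma(t,a(x))|\big)\,dt\,d\HH^m\le4\varepsilon\,\HH^m(S).
\]
The lemma follows by taking $\varepsilon$ small and then $L$ large.
\end{proof}

\section{Construction under a convex barrier}

In this section we prove Theorem \ref{t:convex}. Until Section \ref{s:conclusion} we assume $n=2$.

After a rigid motion, $0\in\partial\Omega$ and $\Omega\subset P$. Set $\Omega_k=k\Omega+v_k$, where the vectors $v_k\in P$ tend to $0$. By Sard's theorem we may choose them so that $\partial\Omega_k$ is transverse to $M$. Note that $\overline{\Omega}_k\subset P$, so $\varphi_*$ is smooth on $\overline\Omega_k$.

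In any fixed ball, for large $k$, the hypersurface $\partial\Omega_k$ is a graph
\[
y_3=h_k(s,z,y'),\qquad y'=(y_1,y_2),
\]
with $h_k>0$ and $h_k\to0$ smoothly. We use $(s,z,y')$ as coordinates on this part of $\partial\Omega_k$, and define
\[
K_k=\{|s|\le1,\ |z|\le\tfrac12,\ |y'|\le1\}\subset\partial\Omega_k,\qquad D_k=\partial\Omega_k\cap W\cap\{y'=0\}.
\]
Then $\partial\Omega_k\cap\overline W\subset K_k$. We orient $D_k$ so that $D_k\to V$ in $C^2$ in $W$.

\subsection{Construction of the boundary}
We first put the boundary of $T_*\res\Omega_k$ in a convenient form.

\begin{lemma}\label{l:disks}
For large $k$ there are an $m$-disk $E_0\subset\partial\Omega_k$ with $\partial E_0\cap W=D_k$ as oriented manifolds, pairwise disjoint $m$-disks $S_1,\dots,S_N\subset\partial\Omega_k\setminus(K_k\cup E_0)$, and an integral current $X_k$ supported in $\partial\Omega_k$, such that
\begin{equation}\label{e:disks}
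\partial(T_*\res\Omega_k+X_k)=Q\,\partial\cur{E_0}+\sum_{j=1}^N\partial\cur{S_j},\qquad\lim_{k\to\infty}\MM(X_k)=0 .
\end{equation}
Moreover $\partial\Omega_k\setminus(K_k\cup E_0)$ is connected. The disks and their number depend on $k$.
\end{lemma}

\begin{proof}
The cycle $B_k=\partial(T_*\res\Omega_k)$ is carried by the closed manifold $M\cap\partial\Omega_k$. For $|s|\le2$ and $|w|^Q\le\frac34$, the third component of $\nu(w)$ is bounded below by a positive constant. So the segment $r\mapsto(s,w^Q,r\nu(w))$, $0\le r\le3$, meets $\partial\Omega_k$ exactly once. By the implicit function theorem it does so at a value $r_k(s,w)$ with $r_k\to0$ in $C^1$. In our coordinates, the corresponding part of $B_k$ is parametrized by
\[
(s,w)\longmapsto(s,w^Q,y_k'(s,w)),\qquad y_k'\to0\ \text{ in }C^1 .
\]
The rest of $B_k$ stays away from $K_k$.

Let $\chi(s,z)$ be a cutoff supported in $\{|s|<2,|z|<\frac34\}$ and equal to $1$ near $\{|s|\le1,|z|\le\frac12\}$. Replacing $y_k'$ by $(1-\chi(s,w^Q))y'_k$ gives a new cycle $B_k'$. The linear homotopy in coordinates shows that $B_k'=B_k+\partial X_k'$ with $\MM(X_k')\to0$. Since $w\mapsto w^Q$ has degree $Q$, near $K_k$ the cycle $B_k'$ is the manifold $\{y'=0\}$, oriented like $D_k$, with multiplicity $Q$.

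Let $E_0$ be the convex $m$-disk obtained by slightly rounding the corners of
\[
\{|s|\le3,\ |z|\le3,\ 0\le y_1\le3,\ y_2=0\},
\]
oriented so that its boundary extends $D_k$. The set $K_k\cup E_0$ is star-shaped in coordinates, so its complement in the sphere $\partial\Omega_k$ is connected. The cycle $B_k'-Q\,\partial\cur{E_0}$ has compact support in $O=\partial\Omega_k\setminus K_k$. Since $O$ is the complement of a closed cell in a sphere, it is acyclic. Hence this cycle equals $\partial R$ for an integral current $R$ with compact support in $O$.

By the deformation theorem, applied in charts, $R$ can be approximated in the integral flat norm by finite sums of smoothly embedded oriented $m$-simplices in $O$, with repetitions allowed. Small isotopies make these simplices transverse to one another and to $E_0$. As $\dim O=m+1$, their intersections are then compact $\HH^m$-null sets. By Vitali's covering theorem, finitely many disjoint $m$-disks $S_j$ which avoid these intersections cover the simplices up to arbitrarily small measure. Thus we can arrange $\sum_j\partial\cur{S_j}-\partial R=\partial X_k''$, with $X_k''$ supported in $\partial\Omega_k$ and $\MM(X_k'')\le1/k$. Take $X_k=X_k'+X_k''$.
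\end{proof}

The next proposition is the central step. It replaces the right side of \eqref{e:disks} by $Q$ times a sphere, while keeping control of all minimizers.

\begin{proposition}\label{p:boundary}
For large $k$ there is an $m$-disk $E\subset\partial\Omega_k$ whose boundary $\Gamma_k$ satisfies $\Gamma_k\cap W=D_k$, and such that every minimizer $T$ for $Q\Gamma_k$ obeys
\begin{equation}\label{e:deficit}
\int_W\big(1-\varphi_*(\vec T)\big)\,d\|T\|\le\delta_k:=3\MM(X_k)+\frac1k .
\end{equation}
\end{proposition}

\begin{proof}
Fix $k$ and let $\eta\in(0,1)$.

\smallskip
\noindent\textbf{The form.}
The current $T_*\res\Omega_k$ has no mass on $\partial\Omega_k$. So the disks $S_j$ have pairwise disjoint neighborhoods $U_j\subset P\setminus\overline W$ with $\|T_*\res\Omega_k\|(\bigcup_jU_j)\le\eta$. Apply Lemma \ref{l:oscillation} to $\varphi_*$ in each $U_j$. We obtain a smooth closed form $\psi$ on $P$, of comass at most $1+\eta$, which equals $\varphi_*$ outside $\bigcup_jU_j$ and satisfies
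\[
\sum_j\int_{S_j}\big|\,1-|\psi(\tau_j)|\,\big|\,d\HH^m\le\eta .
\]
Here $\tau_j$ orients $S_j$. Let
\[
E_j=\{x\in S_j:\psi(\tau_j)>0\},\qquad R'=\sum_{j=1}^N\big(Q\cur{E_j}-\cur{S_j}\big).
\]
The multiplicity of $R'$ is $Q-1$ where $\psi(\tau_j)>0$, and $-1$ where $\psi(\tau_j)\le0$. Hence $\psi(\vec R')=|\psi(\tau_j)|$ on $S_j$, and
\begin{equation}\label{e:R}
\MM(R')\le Q\sum_j\HH^m(S_j),\qquad\MM(R')-R'(\psi)\le Q\eta .
\end{equation}

\smallskip
\noindent\textbf{The disk.}
Cover $E_1\cup\dots\cup E_N$, up to small measure, by finitely many disjoint $m$-disks contained in it. Removing these disks from $\partial\Omega_k\setminus(K_k\cup E_0)$ leaves a connected manifold of dimension $m+1\ge4$. So the boundary of each of them can be joined to $\partial E_0\setminus K_k$ by an arc through this manifold, with the arcs pairwise disjoint.

Thicken each arc to a thin band $[0,1]\times B^{m-1}$. The space of $(m-1)$-frames in the $m$-dimensional normal space of the arc is connected, so the band can be made compatible with the orientations at both ends. After smoothing corners, the union of $E_0$, the bands and the small disks is an $m$-disk $E$. It agrees with $E_0$ near $K_k$, and we can arrange that
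\[
Y:=\cur E-\cur{E_0}-\sum_{j=1}^N\cur{E_j}\quad\text{satisfies}\quad\MM(Y)\le\eta .
\]

\smallskip
\noindent\textbf{The comparison.}
By \eqref{e:disks}, the current
\[
\tilde T=T_*\res\Omega_k+X_k+R'+QY
\]
has boundary $Q\,\partial\cur E=Q\cur{\Gamma_k}$. Its mass is bounded by a constant $C_k$ which does not depend on $\eta$. We estimate its four terms separately, using Lemma \ref{l:strict}(i), \eqref{e:R}, and the bound $1-\psi(\xi)\le3$ for unit simple $\xi$. This gives
\[
\MM(\tilde T)-\tilde T(\psi)\le3\eta+3\MM(X_k)+Q\eta+3Q\eta .
\]

Let $T$ be a minimizer for $Q\Gamma_k$. It is supported in $\overline\Omega_k\subset P$. The form $\psi$ is exact on the convex set $P$, so $T(\psi)=\tilde T(\psi)$. Since $\MM(T)\le\MM(\tilde T)$,
\[
\int\big(1+\eta-\psi(\vec T)\big)\,d\|T\|\le(1+\eta)\MM(\tilde T)-\tilde T(\psi)\le3\MM(X_k)+(C_k+3+4Q)\eta .
\]
The integrand is nonnegative everywhere, and it is at least $1-\varphi_*(\vec T)$ in $W$. Choosing $\eta$ small in terms of $k$ gives \eqref{e:deficit}.
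\end{proof}

\subsection{Convergence to the model}

\begin{proposition}\label{p:convergence}
Let $T_k$ be any minimizer for $Q\Gamma_k$. Then $T_k\to T_*$ in $A$, as in \textup{(F2)}.
\end{proposition}

\begin{proof}
We first bound the masses. Let $\chi_1(s,z)\ge0$ be smooth with compact support in $\{|s|<1,\ \frac18<|z|<\frac12\}$. Let $\chi_2(r)\ge0$ be smooth with compact support in $[0,1)$, and put $g(r)=\int_r^\infty\chi_2$. On $P$ we have
\[
\chi_1\chi_2\,\varphi_0=\pm\,d(\chi_1\,g\,ds\wedge\alpha).
\]
The form $\chi_1g\,ds\wedge\alpha$ is bounded and vanishes outside $W$, and $\partial T_k=Q\cur{D_k}$ in $W$. Hence $|T_k(\chi_1\chi_2\varphi_0)|\le C\,\HH^{m-1}(D_k)$, with $C$ independent of $k$. By Lemma \ref{l:strict}(iii) and \eqref{e:deficit},
\[
c\int\chi_1\chi_2\,d\|T_k\|\le\delta_k\sup(\chi_1\chi_2)+\tfrac12T_k(\chi_1\chi_2\varphi_0),
\]
and the right side is bounded. So the masses are locally bounded in $A$.

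Let $T_\infty$ be a subsequential limit in $A$. It is supported in $\overline P$, and $\partial T_\infty=Q\cur V$. By Lemma \ref{l:strict}(ii) and \eqref{e:deficit}, every point of $A\cap\overline P\setminus\spt T_*$ has a neighborhood in which the mass of $T_k$ tends to zero. Hence $\spt T_\infty\subset M\cup V$.

The manifold $M\cap A$ is connected, being diffeomorphic to
\[
\{|s|<1\}\times(0,1)\times\{\tfrac18<|w|^Q<\tfrac12\}.
\]
Since $V$ carries no mass, the constancy theorem shows that $T_\infty$ is an integer multiple of $T_*$ in $A$. Comparing boundaries, that integer is $1$.
\end{proof}

The inclusion $\Psi_*$ of $\{|s|\le\frac12\}\times\{|z|\le\frac14\}$ in $V$ is a branching tube for $T_*$. Its image lies in $W$, and its circles $\{|z|=\frac14\}$ lie in $A$. The minimizers in Proposition \ref{p:convergence} are arbitrary. So, by Proposition \ref{p:tubestable}, for large $k$ the map $\bp_k\circ\Psi_*$ is a branching tube for \emph{all} minimizers for $Q\Gamma_k$. Fixing such a $k$ and scaling back, we obtain the following.

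\begin{corollary}\label{c:sphere}
There are an $m$-disk $E^*\subset\partial\Omega$, with boundary $\Gamma^*$, and a map $\Psi^*$ which is a branching tube for every minimizer for $Q\Gamma^*$.
\end{corollary}

\subsection{Proof of Theorem \ref{t:convex}}\label{s:conclusion}
Now let $n\ge2$. Corollary \ref{c:sphere} remains true. To see this, apply it to the intersection of $\Omega$ with an affine $(m+2)$-plane through an interior point. By the convex hull property, all minimizers for $Q\Gamma^*$ lie in that plane. It remains to perturb the boundary.

\begin{lemma}\label{l:persistence}
Let $\Gamma,\Gamma^j\subset\partial\Omega$ be closed oriented $C^2$ submanifolds, and let $\Psi$ be a branching tube for every minimizer for $Q\Gamma$. Suppose that $\Gamma^j\to\Gamma$ in $C^2$ near the image of $\Psi$, and that $\cur{\Gamma^j}-\cur\Gamma=\partial Y_j$ for integral currents $Y_j$ in $\overline\Omega$ with $\MM(Y_j)\to0$. Then, for large $j$, the map $\bp_j\circ\Psi$ is a branching tube for every minimizer for $Q\Gamma^j$.
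\end{lemma}

\begin{proof}
Suppose that the conclusion fails for minimizers $T_j$, along a subsequence. Let $\mu$ be the mass of a minimizer for $Q\Gamma$. Then $\MM(T_j)\le\mu+Q\MM(Y_j)$. The currents $T_j-QY_j$ lie in $\overline\Omega$, have boundary $Q\cur\Gamma$, and have mass at most $\mu+o(1)$. A subsequence of them, and hence of the $T_j$, converges to a minimizer for $Q\Gamma$. This contradicts Proposition \ref{p:tubestable}.
\end{proof}

Fix a small ball, centered at a point of $\Gamma^*$, whose closure misses the image of $\Psi^*$. The manifold $\Gamma_0$ lies in the complement of a point in $\partial\Omega$, which is diffeomorphic to Euclidean space. By translating and shrinking in that chart, we obtain isotopic copies $\Gamma_0^j$ of $\Gamma_0$ which lie in the ball, miss $E^*$, and bound currents whose masses tend to zero.

Let $\Gamma^j$ be the oriented connected sum of $\Gamma_0^j$ and $\Gamma^*$ along a band in the ball. We take the band to meet $\Gamma_0^j\cup E^*$ only at its ends, and to have measure tending to zero. Sliding across the disk $E^*$ and the band shows that $\Gamma^j$ is isotopic to $\Gamma_0$. Lemma \ref{l:persistence} applies to $\Gamma^*$ and $\Gamma^j$. Fix a large $j$ and put $\Gamma_1=\Gamma^j$. Then all minimizers for $Q\Gamma_1$ have a common branching tube.

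Any sequence converging to $\Gamma_1$ in $C^2$ satisfies the hypotheses of Lemma \ref{l:persistence}. So, for all $\Gamma$ in a $C^2$ neighborhood of $\Gamma_1$, every minimizer $T$ for $Q\Gamma$ has a branching tube. By Proposition \ref{p:tube}, the points at which $T$ does not split have positive $\HH^{m-3}$ measure. By Theorem \ref{t:known}(a) they have density $Q/2$, so they belong to $\Ess(T)$. \qed

\begin{remark}
When $Q=2$, the tangent cone at each of these singularities is a half-plane with multiplicity $2$, as in \cite{Fle25}. Otherwise, by Theorem \ref{t:known}(a), it would consist of two distinct half-planes, and the point would be simple by Lemma \ref{l:separation}. For $Q\ge3$ the same argument shows only that at least two of the $Q$ half-planes coincide.
\end{remark}

\begin{remark}
For every $\Gamma$ in Theorem \ref{t:convex}, the least mass with boundary $Q\cur\Gamma$ is strictly smaller than $Q$ times the least mass with boundary $\cur\Gamma$. Indeed, $Q$ times a minimizer for $\Gamma$ splits everywhere by Allard's theorem, so it cannot be a minimizer for $Q\Gamma$.
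\end{remark}

\section{Essential singularities for the linear problem}

Near the origin, \eqref{e:example} is to leading order the graph of $y'=2y_3z^{1/Q}$. In this section we show directly that such functions minimize the Dirichlet energy. The reason is that they minimize its horizontal and vertical parts separately.

\begin{proof}[Proof of Theorem \ref{t:linear}]
Let $v\in W^{1,2}(U\times(0,h),\mathcal A_Q(\RR^n))$ have the same trace as $u$. The usual slicing properties of Sobolev functions hold for $v$, as one sees by composing with Almgren's bi-Lipschitz embedding of $\mathcal A_Q(\RR^n)$ in a Euclidean space \cite{DS11}.

For almost every $t$, the function $v(\cdot,t)$ is in $W^{1,2}(U)$ and has the same trace as the Dir-minimizer $u(\cdot,t)=tg$. Therefore
\[
\int_U|D_xv(x,t)|^2\,dx\ge\int_U|D_xu(x,t)|^2\,dx .
\]
For almost every $x$, the path $v(x,\cdot)$ is in $W^{1,2}(0,h)$ and joins $Q\cur0$ to $u(x,h)$. Let $\mathcal G$ be the metric of $\mathcal A_Q(\RR^n)$. By the Cauchy--Schwarz inequality,
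\[
\int_0^h|\partial_tv(x,t)|^2\,dt\ge\frac{\mathcal G(u(x,h),Q\cur0)^2}{h}=h\sum_i|g_i(x)|^2=\int_0^h|\partial_tu(x,t)|^2\,dt .
\]
Integrating the first inequality in $t$ and the second in $x$, and adding them, gives $\int|Dv|^2\ge\int|Du|^2$.

For the last assertion, recall that $g(z)=\sum_{w^Q=z^p}\cur w$ is Dir-minimizing in every disk when $p$ and $Q$ are coprime positive integers, since its graph is an irreducible complex curve \cite{Alm00,Spa10}. Take $Q=2$ and $p=1$.
\end{proof}

\begin{corollary}
For coprime positive integers $p$ and $Q$, the function $\sum_{w^Q=z^p}\cur{tw}$ is a Dir-minimizer on $\CC\times\RR^+$ which vanishes on $\CC\times\{0\}$ and is homogeneous of degree $1+p/Q$. Thus every rational number greater than $1$ is a boundary frequency in dimension $3$. In particular, for $m=3$, the gap above frequency $1$ found in \cite{Fle24} is at most $1/Q$.
\end{corollary}

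\end{document}
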